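\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Adm}{\mathcal{C}_g^N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Finite-dimensional Hamilton--Pontryagin principles]
{Finite-dimensional Hamilton--Pontryagin principles and the number of multipliers on Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a global, finite-dimensional discrete Hamilton--Pontryagin principle on any Lie groupoid. Each path in Stern's principle is replaced by its endpoints and one real number, and the critical points correspond bijectively to the discrete trajectories, with or without constraints. The least possible number of multipliers is shown to be either the number of admissibility conditions or one more, according to a topological criterion. We decide this criterion for spheres, for $U(n)$ and $SO(n)$, and for all simply connected Lie groups. Among compact simply connected groups, exactly the products of groups $SU(2l+1)$ need no extra multiplier.
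\end{abstract}

\maketitle

\section{Introduction}

The Hamilton--Pontryagin principle of \citet{YoMa2006} derives the second-order condition, the Legendre transform, and the Euler--Lagrange equations from a single action, in which the momentum is a Lagrange multiplier. A discrete version needs a multiplier term that forces two points of a manifold to coincide. In a vector space one can subtract the points. On a Lie group or a general manifold, \citet{BoMa2009} and \citet{LeOh2011} use a retraction, which in general compares only nearby points. \citet{Stern2010} obtained a global principle, on any Lie groupoid $G\rightrightarrows Q$, by joining the points with a path in $T^*G$. His main theorem states that critical points satisfy discrete forms of the three equations above.

That action has an infinite-dimensional domain, and \citeauthor{Stern2010} concludes by asserting that a global principle requires the space of paths in general. We know of no other global principle at this level of generality. It also treats only unconstrained systems, as noted by \citet{MaMaSt2015}, who developed the constrained dynamics.

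We show here that paths are never required, and we determine how many variables are. Section~\ref{sec:review} recalls the necessary background. In Section~\ref{sec:principle}, we give a finite-dimensional action whose critical points are exactly the solutions of the three discrete equations. It allows constraints and, in the unconstrained case, preserves the Hessian up to a fixed quadratic form (Theorem~\ref{thm:main}). We then prove that enforcing admissibility over $N$ steps takes either $\dim G+(N-1)\dim Q$ multipliers or exactly one more (Theorem~\ref{thm:count}). For Lie groups, the alternative is governed by the \emph{diagonal property} of \citet{PrSrPa2008}. They decided this property for spheres, and showed that it fails for closed oriented manifolds of odd dimension with $H^1(\,\cdot\,;\Z/2)=0$; a complex version has been studied for flag manifolds \citep{KaPr2015,Kaji2018}. In Section~\ref{sec:groups}, we decide it for $U(n)$, for $SO(n)$, and for every connected Lie group whose fundamental group has odd order (Theorem~\ref{thm:groups}). Section~\ref{sec:pair} treats the pair groupoid, where a single extra scalar makes the Leok--Ohsawa action global.

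\section{Discrete Lagrangian Mechanics and Morse Families}
\label{sec:review}

Manifolds are assumed Hausdorff and second countable, and submanifolds are embedded.

\subsection{Admissible sequences and the cotangent groupoid}
\label{sec:admissible}
We use the framework of \citet{Weinstein1996} and \citet{MaMaMa2006}. Let $G\rightrightarrows Q$ be a Lie groupoid of positive dimension, with source $\alpha$, target $\beta$, and Lie algebroid $AG$. Fix $g\in G$ and $N\ge1$. The \emph{admissible sequences} form the nonempty closed set
\[
\Adm=\{(g_1,\dots,g_N)\in G^N \mid \beta(g_n)=\alpha(g_{n+1}),\ g_1\cdots g_N=g\}.
\]
Since $\alpha$ is a submersion, the equations $\beta(g_n)=\alpha(g_{n+1})$ cut out a submanifold transversally, and multiplication is a submersion from this submanifold to $G$. Thus $\Adm$ is a submanifold of codimension $\dim G+(N-1)\dim Q$. Its normal bundle is isomorphic to the bundle with fibers
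\begin{equation}\label{eq:normal}
T_gG\oplus T_{\beta(g_1)}Q\oplus\dots\oplus T_{\beta(g_{N-1})}Q ,
\end{equation}
which is defined over all of $G^N$.

A section $X$ of $AG$ determines left- and right-invariant vector fields $\overleftarrow X$ and $\overrightarrow X$. The source and target of the cotangent groupoid $T^*G\rightrightarrows A^*G$ are given by $\tilde\alpha(\mu)\cdot X=\mu\cdot\overrightarrow X$ and $\tilde\beta(\mu)\cdot X=\mu\cdot\overleftarrow X$. The tangent vectors to $\Adm$ are those of the form $\delta g_n=\overleftarrow{X}_n(g_n)-\overrightarrow{X}_{n-1}(g_n)$ with $X_0=X_N=0$ \citep{MaMaMa2006}. For $\mu_n\in T^*_{g_n}G$, this gives
\begin{equation}\label{eq:conormal}
\sum_{n=1}^N\mu_n\cdot\delta g_n=\sum_{n=1}^{N-1}\bigl(\tilde\beta(\mu_n)-\tilde\alpha(\mu_{n+1})\bigr)\cdot X_n(\beta(g_n)).
\end{equation}
Hence the conormal bundle $\nu^*\Adm$ consists of the composable sequences in $T^*G$ that lie over admissible sequences.

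\subsection{Discrete trajectories and the path-space principle}
We allow the discrete Lagrangian to be a smooth function $L_h\colon F\to\R$, where $f\colon F\to G$ is any smooth map. A \emph{trajectory} is a sequence of pairs $(y_n,\mu_n)$, with $y_n\in F$, $g_n=f(y_n)$, and $\mu_n\in T^*_{g_n}G$, such that
\begin{enumerate}[(i)]
\item $(g_1,\dots,g_N)\in\Adm$,
\item $\mu_n\circ T_{y_n}f=\dd L_h(y_n)$ for $n=1,\dots,N$,
\item $\tilde\beta(\mu_n)=\tilde\alpha(\mu_{n+1})$ for $n=1,\dots,N-1$.
\end{enumerate}
When $f$ is the inclusion of a constraint submanifold, this is the dynamics of \citet{MaMaSt2015}. The \emph{unconstrained} case is $f=\mathrm{id}_G$. There, by \eqref{eq:conormal}, trajectories correspond to critical points of $S_h=\sum_nL_h(g_n)$ on $\Adm$.

In the unconstrained case, \citet{Stern2010} considers paths $(g_n(s),\mu_n(s))$ in $T^*G$ that start on the zero section over an admissible sequence, with the action
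\begin{equation}\label{eq:stern}
\sum_{n=1}^N\int_0^1\bigl[L_h(g_n(s))+\mu_n(s)\cdot g_n'(s)\bigr]\,\dd s .
\end{equation}
He proves that, at a critical point, the endpoints at $s=1$ satisfy (i)--(iii).

\subsection{Morse families}
Let $\varpi\colon P\to M$ be a fiber bundle, let $\phi\colon P\to\R$ be smooth, and let $\Sigma_\phi$ be the zero set of the fiber derivative of $\phi$. At $p\in\Sigma_\phi$, the differential $\dd\phi(p)$ is the pullback of a unique covector $\iota_\phi(p)\in T^*M$. One calls $\phi$ a \emph{Morse family} if its fiber derivative vanishes transversally. In that case $\iota_\phi\colon\Sigma_\phi\to T^*M$ is a Lagrangian immersion.

Over a tubular neighborhood of a submanifold, the conormal bundle is generated by a standard Morse family, linear on fibers \citep{BaWe1997}. Adding auxiliary variables to globalize a generating family is also a familiar idea, and general existence results are due to \citet{Giroux1990} and \citet{Latour1991}. We need an explicit global family and the exact number of its variables.

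\section{The Finite-Dimensional Hamilton--Pontryagin Principle}
\label{sec:principle}

We describe the idea in coordinates in Section~\ref{sec:coordinates}, and state and prove the principle in Section~\ref{sec:intrinsic}. Its optimality is the subject of Section~\ref{sec:count}.

\subsection{Formulation in local coordinates}
\label{sec:coordinates}
Let $x=(x_1,\dots,x_N)$ be admissible, and let $(g_n,\mu_n)\in T^*G$. If $x_n$ and $g_n$ lie in a common chart, one can use the action
\[
\sum_{n=1}^N\bigl[L_h(g_n)+\mu_n\cdot(x_n-g_n)\bigr].
\]
To make this global, one would replace $x_n-g_n$ by a vector $\sigma(x_n,g_n)\in T_{g_n}G$ defined for all pairs. However, $\sigma$ will usually have zeros off the diagonal, and these produce false critical points. We remove them by adding the term
\[
(1-\chi)\,t+\tfrac12\chi\,t^2,\qquad t\in\R,
\]
where the function $\chi$ equals $1$ near the diagonal and $0$ at the unwanted zeros. Near the diagonal, this term only forces $t=0$. At an unwanted zero it equals $t$, so the action cannot be stationary.

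\subsection{Intrinsic formulation}
\label{sec:intrinsic}

\begin{lemma}\label{lem:cutoff}
Let $C\subset M$ be a closed submanifold and $V\to M$ a vector bundle, and fix an isomorphism $TM|_C/TC\cong V|_C$. There are a smooth section $\sigma$ of $V$ and a smooth function $\chi\colon M\to[0,1]$ such that
\begin{enumerate}[(a)]
\item $\sigma$ vanishes on $C$, and its derivative there induces the given isomorphism,
\item $\chi=1$ near $C$, and $\chi=0$ on $\sigma^{-1}(0)\setminus C$.
\end{enumerate}
For any such pair, the function
\begin{equation}\label{eq:phi}
\phi(x,\lambda,t)=\lambda\cdot\sigma(x)+\bigl(1-\chi(x)\bigr)t+\tfrac12\chi(x)t^2
\end{equation}
is a Morse family on $V^*\times\R\to M$, with $\Sigma_\phi=\{x\in C,\ t=0\}$. The map $\iota_\phi(x,\lambda,0)=\lambda\circ\dd\sigma(x)$ is a diffeomorphism onto $\nu^*C$.
\end{lemma}

\begin{proof}
Sections satisfying (a) exist in charts adapted to $C$, and patching by a partition of unity preserves (a). By the implicit function theorem, $C$ is open in $\sigma^{-1}(0)$. Hence $C$ and $\sigma^{-1}(0)\setminus C$ are disjoint closed sets, so $\chi$ exists.

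The fiber derivative of $\phi$ is $(\sigma,\,1-\chi+\chi t)$. Where it vanishes, we have $\sigma=0$ and $\chi\ne0$. By (b) this gives $x\in C$, and then $t=0$. Conversely, over a neighborhood of $C$ we have $\phi=\lambda\cdot\sigma+\frac12t^2$, with fiber derivative $(\sigma,t)$. The remaining claims therefore follow from (a).
\end{proof}

Apply the lemma to the diagonal $\Delta_G\subset G\times G$, with $V_{(x,x')}=T_{x'}G$ and the isomorphism induced by $(\delta x,\delta x')\mapsto\delta x-\delta x'$. The resulting $\sigma$ and $\chi$ are chosen once, independently of $L_h$, $f$, $g$, and $N$.

\begin{definition}\label{def:action}
Let $x\in\Adm$. For $n=1,\dots,N$, let $y_n\in F$, $g_n=f(y_n)$, $\mu_n\in T^*_{g_n}G$, and $t_n\in\R$, and write $\chi_n=\chi(x_n,g_n)$. The \emph{finite Hamilton--Pontryagin action} is the function
\[
\hat S_h=\sum_{n=1}^N\Bigl[L_h(y_n)+\mu_n\cdot\sigma(x_n,g_n)+(1-\chi_n)t_n+\tfrac12\chi_nt_n^2\Bigr]
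\]
on the finite-dimensional manifold $\Adm\times(f^*T^*G\times\R)^N$.
\end{definition}

\begin{theorem}\label{thm:main}
A point is critical for $\hat S_h$ if and only if $x_n=g_n$ and $t_n=0$ for all $n$, and $(y_n,\mu_n)$ satisfies \textup{(i)--(iii)}. Thus critical points correspond bijectively to trajectories.

In the unconstrained case, each critical point has a neighborhood with coordinates $(x,v,p,t)$, where $v_n,p_n\in\R^{\dim G}$, in which
\[
\hat S_h=S_h(x)+\sum_{n=1}^N\bigl(p_n\cdot v_n+\tfrac12t_n^2\bigr).
\]
In particular, $\hat S_h$ has the same critical value and nullity as $S_h$, and its Morse index is larger by $N\dim G$.
\end{theorem}

Here $x_n$ and $\mu_n$ play the roles of the two ends of the $n$th path in \eqref{eq:stern}, and the number $t_n$ replaces the rest of that path.

\begin{proof}
By Lemma~\ref{lem:cutoff}, the action is stationary in $t_n$ and along the fiber $T^*_{g_n}G$ exactly when $x_n=g_n$ and $t_n=0$. If this holds for all $n$, then (i) holds, and the full variation is
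\[
\sum_{n=1}^N\bigl(\dd L_h(y_n)-\mu_n\circ T_{y_n}f\bigr)\cdot\delta y_n+\sum_{n=1}^N\mu_n\cdot\delta x_n .
\]
The vectors $\delta y_n\in T_{y_n}F$ and $\delta x\in T_x\Adm$ are independent. The first sum vanishes for all $\delta y$ exactly when (ii) holds. By \eqref{eq:conormal}, the second vanishes for all $\delta x$ exactly when (iii) holds.

Now let $f=\mathrm{id}_G$, and work near a critical point, where every $\chi_n=1$. Trivialize $TG$ near each $g_n$, and set $v_n=\sigma(x_n,g_n)$. On the diagonal, the derivative of $\sigma$ in its second argument is $-\mathrm{id}$, so $v_n$ can replace $g_n$ as a coordinate. Since $v_n=0$ means $g_n=x_n$, Taylor's formula gives $L_h(g_n)=L_h(x_n)+a_n(x,v)\cdot v_n$ with $a_n$ smooth. Setting $p_n=\mu_n+a_n(x,v)$ yields the stated form.
\end{proof}

\subsection{The number of multipliers}
\label{sec:count}
Like \eqref{eq:stern}, the action $\hat S_h$ contains an auxiliary admissible sequence. We now remove this as well, and count the variables that must remain.

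\begin{definition}
A \emph{multiplier family} for a closed submanifold $C\subset M$ is a Morse family $\phi$, on a locally trivial bundle $P\to M$ with connected typical fiber, such that $\iota_\phi$ is a diffeomorphism onto $\nu^*C$. Let $\kappa(C,M)$ be the least fiber dimension of such a family. We call $C$ a \emph{zero locus} if it is the zero set of a section of a real vector bundle over $M$, transverse to the zero section.
\end{definition}

Neither the bundle nor the function is assumed to be linear. Local triviality over all of $M$ is the sense in which the family is global.

\begin{remark}
The conditions on $\phi$ are forced by its purpose. Suppose that, for every smooth $S\colon M\to\R$, the critical points of $S\circ\varpi+\phi$ project bijectively onto those of $S|_C$, and are nondegenerate whenever their images are. The critical points over $x$ form the set $\iota_\phi^{-1}(-\dd S(x))$, so $\iota_\phi$ is a bijection onto $\nu^*C$. Every point of $\Sigma_\phi$ is then a nondegenerate critical point for a suitable $S$, so the fiber derivative of $\phi$ vanishes transversally. Finally, a bijective immersion between manifolds of equal dimension is a diffeomorphism.
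\end{remark}

\begin{theorem}\label{thm:count}
Let $C\subset M$ be a nonempty closed submanifold of codimension $c>0$, whose normal bundle extends over $M$. Then
\[
\kappa(C,M)=\begin{cases}c&\text{if $C$ is a zero locus,}\\ c+1&\text{otherwise.}\end{cases}
\]
This applies to $\Delta_G\subset G\times G$, with $c=\dim G$, and to $\Adm\subset G^N$, with $c=\dim G+(N-1)\dim Q$. If $\phi$ is any multiplier family for $\Adm$, then the critical points of $\sum_nL_h(y_n)+\phi$ on $F^N\times_{G^N}P$ correspond bijectively to trajectories.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cutoff} gives $\kappa\le c+1$. If $C$ is the transverse zero set of $\sigma$, then $\lambda\cdot\sigma(x)$ is a multiplier family with $c$ variables.

Now take any multiplier family, with fiber dimension $k$. For $x\in C$, the set $\Sigma_\phi\cap P_x=\iota_\phi^{-1}(\nu_x^*C)$ is a closed submanifold of $P_x$ diffeomorphic to $\R^c$. Hence $k\ge c$.

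Suppose $k=c$. This submanifold is then open as well as closed, so it equals $P_x$. Consequently $\Sigma_\phi=\varpi^{-1}(C)$, and the typical fiber is contractible, so $P$ has a smooth section $s$. The fiber derivative of $\phi$ along $s$ is a section $\sigma$ of $s^*(\ker T\varpi)^*$, and its zero set is $C$. At a point $s(x)\in\Sigma_\phi$, the linearization of the fiber derivative is surjective. It vanishes on vertical vectors, since these are tangent to $\Sigma_\phi$, so it remains surjective on the image of $T_xs$. Thus $\sigma$ vanishes transversally, and $C$ is a zero locus.

The normal bundle of $\Delta_G$ was extended in Section~\ref{sec:intrinsic}, and that of $\Adm$ extends by \eqref{eq:normal}. Finally, $(y,p)$ is critical for $\sum_nL_h(y_n)+\phi$ exactly when $p\in\Sigma_\phi$ and $\mu=-\iota_\phi(p)$ satisfies (ii). By \eqref{eq:conormal}, $-\iota_\phi$ identifies $\Sigma_\phi$ with the sequences satisfying (i) and (iii).
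\end{proof}

\begin{remark}
If $G$ is compact, the bundle $G\times T^*G\to G\times G$ carries no multiplier family for $\Delta_G$. Otherwise, the section $\sigma$ in the proof would restrict on $G\times\{x'\}$ to a map $G\to T_{x'}G$ with a single zero, which is regular. This is impossible, since such a map has degree $0$ modulo $2$. So, as long as the other multipliers are the momenta $\mu_n$, no choice of a multiplier family for $\Delta_G$ can remove the variables $t_n$ from Definition~\ref{def:action}.
\end{remark}

\section{Example: Lie Groups}
\label{sec:groups}

Let $G$ be a connected Lie group of dimension $d>0$, viewed as a groupoid over a point. Replacing $g_N$ by $g^{-1}g_1\cdots g_N$ is a diffeomorphism of $G^N$ that carries $\Adm$ to $G^{N-1}\times\{e\}$. Likewise, $(G\times G,\Delta_G)\cong(G\times G,G\times\{e\})$. By pulling back or restricting sections, each of these is a zero locus if and only if $\{e\}\subset G$ is one \citep[compare][Example~1]{PrSrPa2008}. Hence
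\[
\kappa(\Adm,G^N)=\kappa(\Delta_G,G\times G)=\kappa(\{e\},G)\in\{d,d+1\}.
\]
We denote this number by $\kappa(G)$. The equality $\kappa(G)=d$ is the diagonal property $(D_r)$ of \citet{PrSrPa2008}.

\begin{theorem}\label{thm:groups}
Let $G$ be a connected Lie group of dimension $d>0$.
\begin{enumerate}[(a)]
\item If $G$ is noncompact, or if $G=U(n)$, then $\kappa(G)=d$.
\item If $G$ is compact and $\pi_1(G)$ has finite odd order, then $\kappa(G)=d$ if and only if the universal cover of $G$ is a product of groups $SU(2l+1)$, $l\ge1$.
\item If $G=SO(n)$, then $\kappa(G)=d$ if and only if $n\le3$.
\end{enumerate}
\end{theorem}

For example, the rigid body needs three multipliers on $SO(3)$, but four on the unit quaternions. In dimension $n\ge4$, it needs $\binom n2+1$. The theorem does not decide between $d$ and $d+1$ for the remaining compact groups with $H^1(G;\Z/2)\neq0$. Its proof occupies the rest of this section.

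\subsection{The parity of the Euler number}
The first lemma is standard obstruction theory.

\begin{lemma}\label{lem:point}
Let $M$ be a closed, connected, oriented $d$-manifold. If a point is the transverse zero set of a section of $V$, then $w_d(V)\ne0$. Conversely, if an oriented bundle of rank $d$ has odd Euler number, then $d$ is even and a point is a zero locus.
\end{lemma}

\begin{proof}
The class $w_d$ counts transverse zeros modulo $2$, and Euler numbers vanish in odd rank. Now let $V$ have odd Euler number. It has a nowhere-zero section outside an open ball $B$. In a trivialization over $\bar B$, this section defines a map $\partial B\to S^{d-1}$ whose degree is the Euler number. Regluing $V|_{\bar B}$ by powers of the clutching function of $TS^d$ changes the degree by any even integer, so we may make it $1$. The map is then homotopic to the identity, and the section extends over $B$ with one transverse zero.
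\end{proof}

Let $\ord$ be the $2$-adic valuation, $\Z_{(2)}$ the ring of rationals with odd denominator, and $s(k)$ the sum of the binary digits of $k$. Write $\ch_j$ for the component of the Chern character in degree $2j$. In terms of the Bernoulli numbers,
\[
\log\cosh\theta=\sum_{k\ge1}\tau_k\,\frac{2\,\theta^{2k}}{(2k)!},\qquad \tau_k=\frac{2^{2k-1}(2^{2k}-1)B_{2k}}{2k}.
\]
Since $\ord B_{2k}=-1$ and $\ord m!=m-s(m)$, we have
\begin{equation}\label{eq:tau}
\ord\tau_k=2k-3-\ord k=\ord\,(2k-1)!+s(k)-2 .
\end{equation}

\begin{lemma}\label{lem:parity}
Let $M$ be a closed, connected, stably parallelizable manifold of even dimension $d$. Suppose that $H=H^*(M;\Z)/\mathrm{torsion}$ has as a basis the monomials $u_J=\prod_{i\in J}u_i$, $J\subset I$, where the $u_i$, $i\in I$, are homogeneous of positive degree and $u_i^2=0$. For a spin bundle $V$ of rank $d$, write
\[
\sum_{k\ge1}\tau_k\ch_{2k}(V\otimes\C)=\sum_Jz_Ju_J .
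\]
Then every $z_J$ lies in $\Z_{(2)}$, and the Euler number of $V$ is congruent modulo $2$ to
\[
\sum_{\mathcal P}\ \prod_{J\in\mathcal P}z_J ,
\]
where $\mathcal P$ runs over the partitions of $I$ into nonempty sets.
\end{lemma}

\begin{proof}
Let $d=2q$, let $\pm\theta_1,\dots,\pm\theta_q$ be the Chern roots of $V\otimes\C$, and put $\Gamma=\prod_i\cosh\theta_i$. Then $\log\Gamma=\sum z_Ju_J$. The monomials that occur have even degree and square zero, so
\begin{equation}\label{eq:Gamma}
\Gamma=\prod_J(1+z_Ju_J).
\end{equation}

We use the integrality theorem of \citet{Adams1961}: if $Y$ is a $(2q-1)$-connected finite complex and $\xi\in\tilde K(Y)$, then $\prod_pp^{\lfloor j/(p-1)\rfloor}\ch_{q+j}\xi$ is the image of an integral class, where $p$ runs over the primes. Take $Y$ to be the Thom space of $V$ and $\xi$ its $K$-theory Thom class. Under the Thom isomorphism, $\ch\xi$ corresponds to $\pm\prod_i\sinh(\theta_i/2)/(\theta_i/2)$. It follows that $\prod_i\sinh(\theta_i)/\theta_i$ lies in $H\otimes\Z_{(2)}$. So do its inverse and the rescaled class $\prod_i\sinh(2\theta_i)/(2\theta_i)$, and the product of these two is $\Gamma$. By \eqref{eq:Gamma} and induction on $|J|$, every $z_J$ lies in $\Z_{(2)}$.

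The half-spinor bundles of $V$ satisfy
\[
\ch(S^+-S^-)=\pm e(V),\qquad \ch(S^++S^-)=2^q\prod_i\cosh(\theta_i/2),
\]
and the last class agrees with $\Gamma$ in degree $d$. Since $M$ is stably parallelizable, $\ch(S^-)[M]$ is an integer \citep{AtHi1959}. Hence $e(V)[M]\equiv\Gamma[M]$ modulo $2$, and expanding \eqref{eq:Gamma} gives the formula.
\end{proof}

A map $A$ from a compact space $X$ to a unitary group defines a class $[A]\in K^{-1}(X)$. For $U(n)$, there are primitive generators $u_m$ of the integral cohomology, of degree $2m+1$, such that
\begin{equation}\label{eq:chU}
\ch[\mathrm{id}]=\sum_{m=0}^{n-1}\frac{u_m}{m!},\qquad \ch\overline{[\mathrm{id}]}=\sum_{m=0}^{n-1}(-1)^{m+1}\frac{u_m}{m!}.
\end{equation}
Indeed, $\ch_{m+1}=(-1)^mc_{m+1}/m!$ on a suspension. The same formulas hold on $SU(n)$, with $u_0$ omitted.

\subsection{Groups that need no extra multiplier}
The real bundles we need come from the following construction, which goes back to the work of \citet{Seymour1973} on the real $K$-theory of Lie groups.

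\begin{lemma}\label{lem:norm}
If $X$ is compact and $\xi\in K^{-1}(X)$, there is a class $W\in KO(X)$ with $\ch(W\otimes\C)=\pm\ch\xi\cdot\ch\bar\xi$.
\end{lemma}

\begin{proof}
Represent $\xi$ by a complex $E$ of vector bundles on $X\times\R$, exact outside a compact set. On $X\times\R^2$, form the complex with fibers $E_{(x,s)}\otimes\overline{E_{(x,t)}}$, which represents $\xi\bar\xi$. The map $a\otimes\bar b\mapsto(-1)^{|a||b|}\,b\otimes\bar a$ is an antilinear involution of this complex, covering the exchange of $s$ and $t$. Identifying this exchange with conjugation on $\C$, we obtain a class in the compactly supported Real $K$-group $KR_c(X\times\C)$. By the periodicity theorem of \citet{Atiyah1966}, multiplication by the Bott class is an isomorphism $KO(X)\to KR_c(X\times\C)$. Let $W$ be the preimage of our class. Forgetting the involutions shows that $W\otimes\C$ corresponds to $\pm\xi\bar\xi$ under complex periodicity.
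\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(a), and of sufficiency in (b)]
Let $G$ be noncompact. The case $G=\R$ is clear, so assume $d\ge2$, and take an open coordinate ball $B$ about $e$. The only obstruction to extending the coordinate map $\partial B\to S^{d-1}$ over $G\setminus B$ lies in $H^d(G\setminus B,\partial B;\Z)\cong H^d(G;\Z)=0$. Hence $\{e\}$ is the transverse zero set of a map $G\to\R^d$.

Next, let $G=U(n)$ with $n$ even, or $G=SU(n)$ with $n$ odd. The generators $u_m$ are indexed by $I=\{0,\dots,n-1\}$ or $I=\{1,\dots,n-1\}$, respectively, and both $|I|$ and $d$ are even. Apply Lemma~\ref{lem:norm} to $[\mathrm{id}]$. Adding a real line bundle makes $W$ orientable without changing the Chern character in positive degrees. The resulting stable class is represented by a bundle $V$ of rank $d$, which is spin because $H^2(G;\Z/2)=0$. By \eqref{eq:chU},
\[
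\ch(V\otimes\C)=d\pm2\sum_{m\text{ odd},\ m'\text{ even}}\frac{u_mu_{m'}}{m!\,m'!}.
\]
Thus $z_J=0$ unless $J=\{m,m'\}$ with $m+m'+1=2k$, and in that case \eqref{eq:tau} gives
\[
\ord z_J=s(k)-1+\ord\binom{2k-1}{m}.
\]
This is zero exactly when $k$ is a power of $2$. By Lemma~\ref{lem:parity}, the Euler number of $V$ has the parity of the number of partitions of $I$ into pairs $\{m,m'\}$ with $m+m'+1$ a power of $2$.

There is exactly one such partition, by an argument familiar from Hankel determinants modulo $2$. Let $2^{a-1}\le n-1<2^a$. Each $m\ge2^{a-1}$ in $I$ can only be paired with $2^a-1-m$. These pairs fill the interval from $2^a-n$ to $n-1$. This interval lies in $I$, since $2^a-n$ is nonnegative and has the parity of $n$. What remains of $I$ is empty or is a shorter interval of the same kind, so induction applies. Lemma~\ref{lem:point} now gives $\kappa(G)=d$.

If a point is a zero locus in each of two manifolds, the same is true in their product. This covers products of the groups $SU(2l+1)$. It also covers $U(n)$ for odd $n$, which is diffeomorphic to $S^1\times SU(n)$, since a point of $S^1$ is a zero locus in the M\"obius bundle.

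Finally, let $p\colon\tilde G\to G$ be a covering of odd degree $r$, where $\tilde G$ is a product of groups $SU(2l+1)$. Let $V\to\tilde G$ have rank $d$ and odd Euler number. The direct image $p_*V$ is stably equivalent to a bundle $V'$ of rank $d$, which is orientable since $H^1(G;\Z/2)=0$. The deck transformations are translations, hence homotopic to the identity, so $p^*V'$ is stably the sum of $r$ copies of $V$. Its coefficients are therefore $rz_J$, and its Euler number is odd by Lemma~\ref{lem:parity}. So $V'$ has odd Euler number, and $\kappa(G)=d$.
\end{proof}

\subsection{The obstruction for simply connected groups}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:groups}(b)]
Suppose $\kappa(G)=d$. By Lemma~\ref{lem:point}, some bundle $V$ of rank $d$ has $w_d(V)\ne0$. This persists on a cover of odd degree, so we may assume that $G$ is simply connected. Then $G$ is $2$-connected, so $V$ is spin with odd Euler number, and $d$ is even.

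By Hopf's theorem, $H^*(G;\mathbb Q)$ is an exterior algebra on primitive classes of degrees $2m_i+1$, where the $m_i$, $i\in I$, are the exponents of $G$. We recall why the same holds for $H=H^*(G;\Z)/\mathrm{torsion}$. The primitive elements form a direct summand $H_0\subset H$. Modulo any prime, $\Lambda H_0\to H$ is a map of connected coalgebras that is injective on primitive elements, and hence injective. The ranks agree, so $\Lambda H_0=H$. Thus Lemma~\ref{lem:parity} applies to a homogeneous basis $(u_i)_{i\in I}$ of $H_0$.

By the theorem of \citet{Hodgkin1967}, $K^*(G)$ is the exterior algebra on the classes $[\rho]$ of the fundamental representations. Homomorphisms preserve primitive classes, so \eqref{eq:chU} gives $\ch[\rho]\in\sum_i\Z\,u_i/m_i!$. Consequently, if $z_J\ne0$, then
\begin{equation}\label{eq:bound}
\sum_{i\in J}(2m_i+1)=4k,\qquad \ord z_J\ge\ord\frac{(2k-1)!}{\prod_{i\in J}m_i!}-1
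\end{equation}
for some $k\ge1$, where we have used \eqref{eq:tau}.

Suppose that such a $J$ contains $a$ odd and $b$ even exponents, with $a>b$. The first relation in \eqref{eq:bound} gives $a\equiv b$ modulo $4$, so $a\ge4$. Let $m_i'$ be $m_i$ rounded down to an even integer. Then $\ord m_i'!=\ord m_i!$, and
\[
2k-1-\sum_{i\in J}m_i'=a+\frac{a+b}2-1\ge5 .
\]
Hence $5!\prod_{i\in J}m_i'!$ divides $(2k-1)!$, and \eqref{eq:bound} gives $\ord z_J\ge2$.

Since the Euler number is odd, Lemma~\ref{lem:parity} provides a partition of $I$ in which every block has $\ord z_J=0$. No block can have more odd than even exponents, so neither can $G$.

The exponents of $G$ are those of its simple factors taken together. For $A_r$ they are $1,\dots,r$. For $D_r$, $r\ge4$, they are $1,3,\dots,2r-3$ and $r-1$. For $E_6$ they are $1,4,5,7,8,11$, and for the other types they are all odd. Every simple factor therefore has at least as many odd as even exponents, with equality only for $A_{2l}$. So every factor is of the form $SU(2l+1)$.
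\end{proof}

\subsection{The rotation groups}
Let $X=SO(n)$, $n\ge3$, and let $\ell$ be the line bundle associated with the double cover $\mathrm{Spin}(n)\to X$. We need two known computations.

First, the square-free monomials in certain classes $x_1,\dots,x_{n-1}$ form a basis of $H^*(X;\Z/2)$. Here $\deg x_i=i$ and $\Sq^jx_i=\binom ijx_{i+j}$, with $x_i=0$ for $i\ge n$. The Pontryagin ring $H_*(X;\Z/2)$ is an exterior algebra, into which $H_*(SO(n-1);\Z/2)$ injects \citep{Borel1955,Hatcher2002}.

Second, let $R^\pm$ be the half-spin representations, written so as to agree on $\mathrm{Spin}(n-1)$. For odd $n$, both symbols denote the spin representation. With $\tilde g$ either lift of $g\in X$, define classes in $K^{-1}(X)$ by
\[
\lambda_i=[\Lambda^ig],\qquad \varepsilon=[R^+(\tilde g)^2],\qquad \delta=[R^-(\tilde g)^{-1}R^+(\tilde g)].
\]
Let $m=\lfloor(n-1)/2\rfloor$, let $b\in K^{-2}(\mathrm{pt})$ be the Bott element, and write $\ell$ also for $\ell\otimes\C$. By \citet{HeSu1971} \citep[see also][]{Minami1984}, $K^*(X)$ is the exterior algebra over
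\[
\Z[b^{\pm1},\ell]\big/\bigl(\ell^2-1,\ 2^m(\ell-1)\bigr)
\]
on $\lambda_1,\dots,\lambda_{m-1},\varepsilon$, and also $\delta$ if $n$ is even, modulo the relation $(\ell-1)\varepsilon=0$.

\begin{proof}[Proof of Theorem~\ref{thm:groups}(c)]
The group $SO(2)=U(1)$ is covered by (a). On $SO(3)=S^3/\{\pm1\}$, the imaginary part of a unit quaternion is a section of $\ell^{\oplus3}$ that vanishes only at the identity, and does so transversally. For $n\ge4$, it suffices by Lemma~\ref{lem:point} to show that $w_d(V)=0$ for every real bundle $V$.

\emph{The case $4\le n\le6$.} By Wu's formula, $\Sq^iw_j=\binom{j-1}iw_{i+j}$ whenever $w_1,\dots,w_i$ vanish, and the first nonzero class $w_j$ of positive degree has $j$ a power of $2$. By adding copies of $\ell$ to $V$, we can arrange $w_1=w_2=w_3=0$. Then $\Sq^1w_4=w_5=\Sq^2w_3=0$. The group $H^4$ is spanned by $x_4=x_1^4$ and $x_1x_3$, with $\Sq^1x_4=0$ and $\Sq^1(x_1x_3)\ne0$. So $w_4$ is a multiple of $x_1^4$. After adding four more copies of $\ell$ if necessary, $w_1,\dots,w_7$ vanish. It follows that
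\[
\Sq^1w_8=w_9=\Sq^4w_5=0,\qquad \Sq^2w_8=w_{10}=\Sq^4w_6=0 .
\]
The group $H^8$ is spanned by $x_1x_3x_4$, $x_3x_5$, and $x_1x_2x_5$, whose images under $\Sq^1$ are $x_2x_3x_4$, $x_4x_5$, and $x_4x_5$. The only possible nonzero value of $w_8$ is therefore $(x_3+x_1x_2)x_5$, with $n=6$. But $\Sq^2$ of this class is $x_1x_4x_5\ne0$. Hence $w_8=0$, and since $d<16$, the total class is $1$. The original bundle thus has $w_d$ equal to a multiple of $x_1^d=0$.

\emph{The case $n\ge7$.} Let $a\colon S^3\times X\to X$ be left multiplication by $S^3=SU(2)\subset SO(4)$, and let $\mathrm{pr}$ be the projection onto $X$. We will prove that
\begin{equation}\label{eq:invariance}
a^*w(V)=\mathrm{pr}^*w(V).
\end{equation}
This is enough. The class $[S^3]$ is nonzero in $H_3(SO(4);\Z/2)$, since $SU(2)$ is a section of $SO(4)\to S^3$, so it is nonzero in the exterior algebra $H_*(X;\Z/2)$. Hence $[X]=a_*([S^3]\times y)$ for some $y$, and evaluating \eqref{eq:invariance} on $[S^3]\times y$ gives $w_d(V)=0$.

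As in \citet{AtHi1961}, we use $K$-theory to control Stiefel--Whitney classes on a suspension, here $Y=S^3\wedge X_+$. For a class $\xi$ of degree $i$ in $K^*(X)$ or $KO^*(X)$, the difference $a^*\xi-\mathrm{pr}^*\xi$ comes from a unique reduced class on $Y$, that is, from a class $D\xi$ of degree $i-3$ on $X$. The operator $D$ is a graded derivation, and it commutes with complexification. To prove \eqref{eq:invariance}, we must show that $DV\in\widetilde{KO}(Y)$ has $w(DV)=1$.

We first compute $D$ and complex conjugation on the generators. The matrices $A=R^+(\tilde g)$ and $B=R^-(\tilde g)$ define isomorphisms between a trivial bundle and its tensor product with $\ell$. Conjugating a unitary matrix function by either one therefore multiplies its class by $\ell$. For $h\in S^3$, we have
\[
(R^+(h)A)^2=R^+(h)\cdot AR^+(h)A^{-1}\cdot A^2 ,
\]
so $D\varepsilon=(1+\ell)[R^+|_{S^3}]$. Similarly, $D\lambda_i=[\Lambda^i|_{S^3}]$ and $D\ell=0$. These representations of $S^3$ are real, since $S^3\subset\mathrm{Spin}(7)$ and the spin representation of $\mathrm{Spin}(7)$ is real. Their classes thus lie in $2\Z b^2$, the image of $KO^{-4}(\mathrm{pt})$ in $K^{-4}(\mathrm{pt})$. The function $T=B^{-1}A$ is invariant under left multiplication by $SO(n-1)$. Hence $D\delta=0$, and $\delta$ is pulled back from $S^{n-1}$, so that $\bar\delta=\pm\delta$.

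Complex conjugation fixes $\ell$ and $\lambda_i$, and $\bar b=-b$. It fixes $\varepsilon$ if $R^+$ is self-conjugate. Otherwise $\bar\varepsilon=[B^2]$, and the identity $A^2=B^2\cdot B^{-1}TB\cdot T$ gives $\bar\varepsilon=\varepsilon-(1+\ell)\delta$.

Write $D\lambda_i=2k_ib^2$ and $D\varepsilon=2k(1+\ell)b^2$. Define a graded derivation $D'$ of $K^*(X)$, linear over $\Z[b^{\pm1},\ell]$, by
\[
D'\lambda_i=k_ib^2,\qquad D'\varepsilon=k(1+\ell)b^2,\qquad D'\delta=0 .
\]
This respects the relation $(\ell-1)\varepsilon=0$. Checking on generators shows that $D=2D'$ and that $D'$ commutes with conjugation. Setting $\zeta=D'(V\otimes\C)\in\tilde K(Y)$, we obtain
\begin{equation}\label{eq:half}
(DV)\otimes\C=2\zeta=\zeta+\bar\zeta=\zeta_\R\otimes\C ,
\end{equation}
where $\zeta_\R$ is the underlying real class.

We claim that $\zeta$ lies in the ideal generated by $\delta$ and the $\lambda_i$. Expand $V\otimes\C$ in monomials of degree $0$. The derivation $D'$ sends each of them into this ideal, except possibly the monomials $b^{-1}\lambda_i\varepsilon$. The coefficient of such a monomial is an integer, and conjugation reverses its sign. Since $V\otimes\C$ is self-conjugate, the coefficient is zero, which proves the claim.

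As virtual bundles on $S^1\wedge X_+$, the generators of this ideal have trivial Chern classes modulo $2$. For $\lambda_i$, the complexification of a real class, this holds because $c_j\equiv w_j^2$ and squares vanish on a suspension. For even $n$, the class $\delta$ comes from $S^n$, where $c_{n/2}$ is divisible by the even number $(n/2-1)!$. Now, the Chern classes of a product of two virtual bundles of rank zero are universal integer polynomials in those of the factors, and they vanish when those of one factor do. The collapse $S^1\times S^2\times X\to Y$ is injective on cohomology, and it pulls $\zeta$ back to a sum of such products, each with a factor $\lambda_i$ or $\delta$. Hence $w(\zeta_\R)$, which is the total Chern class of $\zeta$ modulo $2$, equals $1$.

Finally, by \eqref{eq:half} and the exact sequence
\[
KO^{-2}(X)\xrightarrow{\ \eta\ }KO^{-3}(X)\xrightarrow{\ \otimes\C\ }K^{-3}(X)
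\]
\citep{Atiyah1966}, the class $DV-\zeta_\R$ is pulled back along the map $S^3\wedge X_+\to S^2\wedge X_+$ induced by the Hopf map. This map is zero on reduced cohomology modulo $2$. Therefore $w(DV)=w(\zeta_\R)=1$.
\end{proof}

\section{Example: The Pair Groupoid}
\label{sec:pair}

Let $Q$ be any manifold of dimension $d>0$, and take $G=Q\times Q$, $g=(q_0,q_N)$, and $L_h\colon Q\times Q\to\R$. Write $g_n=(q_n^0,q_n^1)$, with the conventions $q_0^1=q_0$ and $q_{N+1}^0=q_N$. Choose $\sigma$ and $\chi$ for the diagonal $\Delta_Q$, as in Section~\ref{sec:intrinsic}, and put $\hat\chi=\prod_{n=0}^N\chi(q_{n+1}^0,q_n^1)$. With $p_n\in T^*_{q_n^1}Q$ and a single $t\in\R$ for the whole sequence, consider
\begin{equation}\label{eq:pair}
\sum_{n=1}^NL_h(q_n^0,q_n^1)+\sum_{n=0}^Np_n\cdot\sigma(q_{n+1}^0,q_n^1)+(1-\hat\chi)\,t+\tfrac12\hat\chi\,t^2 .
\end{equation}
The terms after the first sum are the family \eqref{eq:phi} for $\Adm\subset G^N$. The critical points are thus exactly the solutions of $t=0$, of $q_n^1=q_{n+1}^0$ for $n=0,\dots,N$, and of
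\[
p_{n-1}=-\partial_0L_h(q_n^0,q_n^1),\qquad p_n=\partial_1L_h(q_n^0,q_n^1),\qquad n=1,\dots,N.
\]
On a vector space, one may take $\sigma(q,q')=q-q'$ and $\chi=1$. Then $t$ decouples, leaving the Leok--Ohsawa action discussed at the end of \citet{Stern2010}.

The action \eqref{eq:pair} has $(N+1)d+1$ multipliers. By Theorem~\ref{thm:count}, at most one can be saved.

\begin{theorem}
If $\Delta_Q$ is a zero locus, then $\kappa(\Adm,G^N)=(N+1)d$. Moreover, for every $N\ge1$:
\begin{enumerate}[(a)]
\item if $Q=S^d$, this equality holds if and only if $d\in\{1,2,4,8\}$;
\item if $Q$ is a compact connected Lie group with fundamental group of odd order, it holds if and only if the universal cover of $Q$ is a product of groups $SU(2l+1)$.
\end{enumerate}
\end{theorem}

For all other spheres and groups of this kind, no global multiplier family has fewer variables than the one in \eqref{eq:pair}.

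\begin{proof}
If $\Delta_Q$ is the transverse zero set of a section $\sigma'$, then $\Adm$ is the transverse zero set of $\bigoplus_{n=0}^N\sigma'(q_{n+1}^0,q_n^1)$. This proves the first claim. It applies to $S^1$, $S^2$, $S^4$, and $S^8$, by \citet[Theorem~3]{PrSrPa2008}.

Now let $Q=S^d$ with $d\notin\{1,2,4,8\}$, and suppose that $\Adm$ is the transverse zero set of a section of $V$, of rank $c=(N+1)d$. The coordinates $q_1^1,\dots,q_{N-1}^1$ map $\Adm$ diffeomorphically onto $Q^{N-1}$, so its homology class in $Q^{2N}$ is nonzero modulo $2$. The Poincar\'e dual of this class is $w_c(V)$, which therefore restricts nontrivially to some product $M$ of $N+1$ of the factors. Since $d\ge3$, the bundle $V|_M$ is spin with odd Euler number. So $c$ is even, and Lemma~\ref{lem:parity} applies.

By Bott periodicity, Chern characters on $M$ are integral. Also, $H^4(M)=H^8(M)=0$, while $\ord\tau_k>0$ for $k\ge3$ by \eqref{eq:tau}. Every $z_J$ is therefore even, and so is the Euler number. This contradiction proves (a).

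If $Q$ is a Lie group, the elements $q_1^1,\dots,q_{N-1}^1$, together with $(q_n^1)^{-1}q_{n+1}^0$ for $n=0,\dots,N$, identify $Q^{2N}$ with $Q^{N-1}\times Q^{N+1}$ and $\Adm$ with $Q^{N-1}\times\{e\}$. Part (b) follows by applying Theorem~\ref{thm:groups}(b) to $Q^{N+1}$.
\end{proof}

\end{document}
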